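\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheoremstyle{again}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }
  {\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{again}
\newtheorem{thmn}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbf S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Short proofs of supersaturation, counting, and random results
for forbidden subposets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerbner, Nagy, Patk\'os and Vizer proved supersaturation theorems for three
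classes of tree posets, each by a separate argument. Jiang, Longbrake, Spiro
and Yepremyan later covered all tree posets by a longer method. We give a
short, elementary proof of the general theorem. Write
$N=\binom{n}{\floor{n/2}}$ and let $T$ be a tree poset of height $h$. We prove
the following.
\begin{itemize}
\item A family of $(h-1+\eps)N$ subsets of $[n]$ has, up to a constant factor,
at least as many induced copies of $T$ as the $h$ middle levels.
\item There are $2^{(h-1+o(1))N}$ induced $T$-free families. If
$p=\omega(1/n)$, the largest one inside a $p$-random family has size
$(h-1+o(1))pN$ with high probability.
\item The supersaturation bound of Gerbner, Nagy, Patk\'os and Vizer for
generalized diamonds can be improved by a factor of $\sqrt n$, which gives the
order of magnitude they conjectured.
\end{itemize}
\end{abstract}

\section{Introduction}

By Sperner's theorem \cite{Spe}, an antichain in $2^{[n]}$ has at most
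$N:=\binom{n}{\floor{n/2}}$ members. Erd\H os \cite{Erd} showed that a family
with no chain of $k+1$ sets is no larger than the $k$ middle levels, and Katona
and Tarj\'an \cite{KT} proposed to forbid posets other than chains. A
\textit{copy} of a poset $P$ in $\cF\subseteq 2^{[n]}$ is the image of an
injection $\varphi:P\to\cF$ such that $u\le v$ implies
$\varphi(u)\subseteq\varphi(v)$. The copy is \textit{induced} if the converse
implication holds too. A family without such a copy is \textit{(induced)
$P$-free}. Let $e(P)$ be the largest $m$ such that $m$ consecutive levels
always form a $P$-free family.

Bukh \cite{Buk} and Griggs and Lu \cite{GL} conjectured that the largest
$P$-free family has size $(e(P)+o(1))N$. This is false in general
\cite{EIL,Tom}. It is true for \textit{tree posets}, the posets whose
undirected Hasse diagram is a tree, as shown by Bukh \cite{Buk} and, for
induced copies, by Boehnlein and Jiang \cite{BJ}. Our tree posets have at
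least two elements, and the \textit{height} $h(T)$ is the number of elements
in a longest chain of $T$.

Gerbner, Nagy, Patk\'os and Vizer \cite{GNPV} formulated supersaturation,
counting and random forms of the conjecture. For connected $P$, the $e(P)+1$
middle levels contain $\Theta(n^{x(P)}N)$ copies of $P$ for some integer
$x(P)$. The supersaturation form asks for $\Omega(n^{x(P)}N)$ copies in every
family of size $(e(P)+\eps)N$. The main results of \cite{GNPV} establish this
for three classes: tree posets of height 2, monotone tree posets (those with a
least or a greatest element), and, with induced copies, the posets $K_{s,1,t}$
(one element with an antichain of size $s$ below it and an antichain of size
$t$ above it).

All three are cases of one theorem. A \textit{$q$-ranking} of $T$ is a map
$r:T\to[q]$ with $r(u)<r(v)$ whenever $u<v$. One exists exactly when
$q\ge h(T)$. Put
\[
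x_q(T)=\max_r\sum_{uv}|r(u)-r(v)|,
\]
where $r$ ranges over the $q$-rankings and $uv$ over the edges of the Hasse
diagram.

\begin{thm}\label{main}
Let $T$ be a tree poset, $q\ge h(T)$ an integer and $\eps>0$. There is a
$\delta>0$ such that for large $n$, each $\cF\subseteq2^{[n]}$ with
$|\cF|\ge(q-1+\eps)N$ has at least $\delta n^{x_q(T)}N$ induced copies of $T$.
\end{thm}

The exponent is best possible. Indeed, in a copy of $T$ within $q$ consecutive
levels, the sizes of the sets define a $q$-ranking $r$. Given $r$, there are at
most $N$ choices for the first set, and then at most $n^{|r(u)-r(v)|}$ choices
along each edge $uv$. So these levels contain $O(n^{x_q(T)}N)$ copies, induced
or not. Applying Theorem \ref{main} to the $h(T)$ middle levels now gives
$e(T)=h(T)-1$ and $x(T)=x_{h(T)}(T)$. Thus the case $q=h(T)$ contains the three
results of \cite{GNPV}.

Theorem \ref{main} is due, in an equivalent form, to Jiang, Longbrake, Spiro
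and Yepremyan \cite{JLSY}; our contribution is the proof. In \cite{GNPV}, the
case of height 2 relies on Kleitman's theorem on comparable pairs, the case of
$K_{s,1,t}$ on a theorem of Griggs and Li, and the monotone case on nested
families, a count of paths and a formula for $x(T)$. The proof in \cite{JLSY}
uses Bukh's marked chains, which are maximal chains with $q$ distinguished
members of $\cF$. Its authors point out that they could not obtain a single
system of marked chains with large minimum degree. They construct instead a
nested sequence of systems, by a cleaning process that is the main technical
part of their paper.

Our observation is that the difficulty disappears if the $q$ distinguished sets
are required to be \textit{consecutive} members of $\cF$ on the chain. A set
then occupies a given position at most once per chain, and the usual deletion
of vertices of small degree works (Lemma \ref{core}). After this, $T$ can be
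embedded greedily (Lemma \ref{extend}). In that step we use rankings as in
\cite{JLSY}, and we avoid unwanted inclusions by an idea from \cite{BJ}. These
two lemmas and one further paragraph are the whole proof.

\medskip

The other supersaturation result of \cite{GNPV} concerns the generalized
diamond $D_s$, an antichain of $s\ge2$ elements with a least and a greatest
element added. Let $m_s=\lceil\log_2(s+2)\rceil$, and let $m_s^*$ be the least
$m$ with $\binom{m}{\floor{m/2}}\ge s$. The next theorem was proved there with
$n^{m-1/2}$ in place of $n^m$. The exponent $m$ is the one conjectured in
\cite{GNPV}, and to our knowledge it has not been obtained before.

\begin{thm}\label{diamond}
Suppose that one of the following holds:

(i) $m=m_s$ and $s\le 2^m-\binom{m}{\floor{m/2}}-1$;

(ii) $m=s=4$;

(iii) $m=m_s^*$ and $s_c\le s\le c\binom{m}{\floor{m/2}}$, where $0<c<1$ and
$s_c$ is a sufficiently large constant depending on $c$.

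\noindent Then for each $\eps>0$ there is a $\delta>0$ such that each
$\cF\subseteq2^{[n]}$ with $|\cF|\ge(m+\eps)N$ has at least $\delta n^mN$
copies of $D_s$, induced in cases (ii) and (iii).
\end{thm}

Lemma \ref{extend} also settles the counting and random problems for trees. Let
$\cP(n,p)$ contain each subset of $[n]$ independently with probability $p$. We
write w.h.p.\ for ``with probability tending to 1''.

\begin{thm}\label{count}
If $T$ is a tree poset of height $h$, then $2^{[n]}$ has $2^{(h-1+o(1))N}$
induced $T$-free subfamilies.
\end{thm}

\begin{thm}\label{random}
If $T$ is a tree poset of height $h$ and $p=\omega(1/n)$, then w.h.p.\ the
maximum size of an induced $T$-free subfamily of $\cP(n,p)$ is $(h-1+o(1))pN$.
\end{thm}

For chains, Theorem \ref{random} is due to Balogh, Mycroft and Treglown
\cite{BMT} and to Collares and Morris \cite{CM}. Both theorems were proved in
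\cite{GNPV} for the forks $\vee_t=K_{0,1,t}$ and for $K_{s,1,t}$. Non-induced
versions were obtained by Patk\'os and Treglown \cite{PT} for trees of radius
at most 2 and, for counting, by Balogh, Garcia and Wigal \cite{BGW} for all
trees. The statements above were proved in \cite{JLSY} using balanced
supersaturation and hypergraph containers. We need neither of these tools.

Apart from standard estimates of binomial coefficients, the only result we use
without proof is Chernoff's inequality. Section 2 contains the two lemmas
behind Theorem \ref{main}, followed by a container lemma needed only for
Theorems \ref{count} and \ref{random}. The theorems are deduced in Section 3.

\section{Preliminaries}

Unless stated otherwise, $n$ is large in terms of all fixed parameters. Recall
that $2^n=O(\sqrt n\,N)$. By Chernoff's inequality, all but $o(N)$ subsets of
$[n]$ lie in
\[
\cM=\{F\subseteq[n]:\ \big||F|-n/2\big|\le n^{2/3}\}.
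\]
Throughout, $\cC$ is a uniformly random maximal chain in $2^{[n]}$. The
\textit{Lubell function} of a family $\cF$ is
\[
\lambda(\cF)=\EE|\cC\cap\cF|=\sum_{F\in\cF}\PP(F\in\cC)
=\sum_{F\in\cF}\binom{n}{|F|}^{-1}\ge\frac{|\cF|}{N}.
\]
Given $F\in\cC$, the chain continues above $F$ by adding the elements of
$[n]\setminus F$ in a uniformly random order, independently of its part below
$F$. If $F\subset G$ both lie in $\cM$, then
$|G\setminus F|\le2n^{2/3}\le(n-|F|)/2$. So if also $|G\setminus F|\ge d$ for a
fixed $d$, then
\begin{equation}\label{hit}
\PP(G\in\cC\mid F\in\cC)=\binom{n-|F|}{|G\setminus F|}^{-1}
\le\binom{n-|F|}{d}^{-1}=O(n^{-d}).
\end{equation}

The first lemma provides the minimum degree condition. The subfamilies in it
need not be disjoint.

\begin{lemma}\label{core}
Let $0<\eps\le1$, $\gamma=\eps/(2q^2)$ and $\lambda(\cF)\ge q-1+\eps$. There
are non-empty $\cF_1,\dots,\cF_q\subseteq\cF$ such that the following holds for
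all $i\in[q]$ and $F\in\cF_i$. Given $F\in\cC$, with probability at least
$\gamma$ the chain $\cC$ contains sets $F_1\subsetneq\dots\subsetneq F_q$ with
$F_i=F$ and $F_j\in\cF_j$ for all $j$.
\end{lemma}

\begin{proof}
List the members of $\cC\cap\cF$ in increasing order, and call any $q$
consecutive terms of the list a \textit{window}. There are at least
$|\cC\cap\cF|-(q-1)$ windows, so their expected number is at least
$\lambda(\cF)-(q-1)$.

Start with $\cF_1=\dots=\cF_q=\cF$. These families will shrink, while $\cF$ and
the windows stay fixed. A window $(F_1,\dots,F_q)$ is \textit{live} if
$F_j\in\cF_j$ for all $j$. As long as there are $i$ and $F\in\cF_i$ with
\[
\PP(F\text{ is the $i$th term of a live window})<\gamma\,\PP(F\in\cC),
\]
delete $F$ from $\cF_i$. On any chain, $F$ is the $i$th term of at most one
window. Hence this deletion lowers the expected number of live windows by less
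than $\gamma\,\PP(F\in\cC)$, and all deletions together lower it by at most
$q\gamma\lambda(\cF)$. At the end it is still at least
\[
(1-q\gamma)\lambda(\cF)-(q-1)\ge\eps-q\gamma(q-1+\eps)\ge\eps/2>0.
\]
So no $\cF_i$ is empty. The required property holds because no further deletion
is possible.
\end{proof}

For a tree poset $T$, fix an enumeration $v_1,\dots,v_t$ of its elements in
which every $v_j$ with $j\ge2$ has exactly one earlier neighbor $u_j$ in the
Hasse diagram. Given a $q$-ranking $r$, put $d_j=|r(v_j)-r(u_j)|$. Given also
families $\cF_1,\dots,\cF_q$, call $(A_1,\dots,A_j)$ a \textit{partial copy} if
for all $i,k\le j$ we have
\[
A_i\in\cF_{r(v_i)}\qquad\text{and}\qquad
A_i\subseteq A_k\iff v_i\le v_k .
\]
A partial copy of length $t$ is an induced copy of $T$. An \textit{extension}
of a partial copy is a set that can be appended to it to give a partial copy.

\begin{lemma}\label{extend}
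For every tree poset $T$, $q$-ranking $r$ and $\eps>0$ there is a $\beta>0$
with the following property. Each $\cF\subseteq2^{[n]}$ with
$|\cF|\ge(q-1+\eps)N$ has non-empty subfamilies $\cF_1,\dots,\cF_q$ such that
for $2\le j\le t$, every partial copy of length $j-1$ has at least
$\beta n^{d_j}$ extensions.
\end{lemma}

\begin{proof}
We may assume $\eps\le1$. Apply Lemma \ref{core} to $\cF\cap\cM$ with $\eps/2$
to get $\gamma$ and $\cF_1,\dots,\cF_q$. Let $(A_1,\dots,A_{j-1})$ be a partial
copy, and let $F$ be its term corresponding to $u_j$. We assume $u_j<v_j$, as
the other case is symmetric under taking complements.

Two elements of $T$ are comparable exactly when the path joining them in the
Hasse diagram is monotone. For $i<j$, the path from $v_i$ to $v_j$ ends with
the upward edge $u_jv_j$, so there are two possibilities. If $v_i\le u_j$, then
$v_i<v_j$, and every $G\supsetneq F$ properly contains $A_i$, as it should.
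Otherwise $v_i$ and $v_j$ are incomparable and $A_i\not\subseteq F$. In this
case call $A_i$ an \textit{obstacle} and fix $a_i\in A_i\setminus F$. Thus a
set $G\supsetneq F$ in $\cF_{r(v_j)}$ is an extension if it is incomparable
with all obstacles.

Condition on $F\in\cC$. Call $\cC$ \textit{bad} if for some obstacle $A_i$
\begin{itemize}
\item $a_i$ is among the first $\floor{2n^{2/3}}$ elements added to $F$, or
\item $F\subseteq A_i$ and the first element added to $F$ lies in $A_i$.
\end{itemize}
As $F,A_i\in\cM$, each of these at most $2t$ events has probability at most
$2n^{2/3}/(n-|F|)=o(1)$. If $\cC$ is not bad and $F\subsetneq G\in\cC\cap\cM$,
then $G$ is incomparable with every obstacle: $A_i\subseteq G$ would imply the
first event, and $G\subseteq A_i$ the second.

By Lemma \ref{core}, with probability at least $\gamma$ the chain contains some
$G\in\cF_{r(v_j)}$ with $G\supset F$ and $|G\setminus F|\ge d_j$. Unless $\cC$
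is bad, this $G$ is an extension. So by \eqref{hit}, the family $\cE$ of
extensions $G$ with $|G\setminus F|\ge d_j$ satisfies
\[
\gamma-o(1)\le\sum_{G\in\cE}\PP(G\in\cC\mid F\in\cC)=O(|\cE|\,n^{-d_j}).
\qedhere
\]
\end{proof}

For Theorems \ref{count} and \ref{random} we insert Lemma \ref{extend} into the
container algorithm of \cite{PT,BGW}, run in two phases as in \cite{BMT}. The
short way of estimating the sum in (c) also appears in \cite{ALS}.

\begin{lemma}\label{container}
Let $T$ be a tree poset of height $h$ and $0<\eps\le1$. There is a constant
$K=K(T,\eps)$, a collection $\bS$ of subfamilies of $2^{[n]}$, and for each
$\cS\in\bS$ a family $g(\cS)$ disjoint from $\cS$, such that

(a) every induced $T$-free $\cF$ satisfies
$\cS\subseteq\cF\subseteq\cS\cup g(\cS)$ for some $\cS\in\bS$;

(b) $|\cS|\le KN/n$ and $|g(\cS)|\le(h-1+\eps)N$ for all $\cS\in\bS$;

(c) $\sum_{\cS\in\bS}p^{|\cS|}\le(epn)^{KN/n}$ for all $p\ge1/n$.
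\end{lemma}

\begin{proof}
Let $r$ be an $h$-ranking, so that $2r$ is a $2h$-ranking. For each family
$\cG$ with $|\cG|\ge(h-1+\eps)N$ fix subfamilies as in Lemma \ref{extend},
using $2r$ if $|\cG|\ge2hN$ and $r$ otherwise. For some constant $\beta>0$,
every partial copy of length between $1$ and $t-1$ has at least $\beta n^2$
extensions in the first case and at least $\beta n$ in the second. Fix also a
linear order of $2^{[n]}$.

Let $\cF$ be induced $T$-free. To \textit{test} a set means to ask whether it
lies in $\cF$. Start with $\cG=2^{[n]}$ and, while $|\cG|\ge(h-1+\eps)N$,
perform the following round with the subfamilies fixed for $\cG$.
\begin{itemize}
\item Test the first set $A_1$ that forms a partial copy of length 1.
\item If $A_1\in\cF$, grow this partial copy: test its extensions in order,
append the first one that lies in $\cF$, and repeat. As $\cF$ is induced
$T$-free, we reach a partial copy of length less than $t$ all of whose
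extensions fail the test.
\item In either case, delete all tested sets from $\cG$.
\end{itemize}
Let $\cS$ consist of the sets that passed a test, and let $g(\cS)$ be the final
$\cG$. This is well defined: each step depends only on the earlier answers, and
a tested set passes exactly when it is in $\cS$, so $\cS$ determines the run.
Let $\bS$ be the collection of all $\cS$ that arise. Then (a), the disjointness
and the bound on $|g(\cS)|$ are immediate.

Phase I consists of the rounds that start with $|\cG|\ge2hN$, and Phase II of
the others. Split $\cS=\cS_1\cup\cS_2$ accordingly. As above, $\cS_1$
determines the family $f(\cS_1)$ left after Phase I, and we have
$\cS_2\subseteq f(\cS_1)$ and $|f(\cS_1)|<2hN$. A round that contributes to
$\cS$ contributes fewer than $t$ sets, and deletes at least $\beta n^2$ sets in
Phase I and at least $\beta n$ in Phase II. Hence
\[
|\cS_1|\le a:=\frac{t2^n}{\beta n^2}=O(Nn^{-3/2}),\qquad
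|\cS_2|\le\frac{2htN}{\beta n},
\]
which gives (b) for large $K$. The number of possible $\cS_1$ is at most
$(e2^n/a)^a=e^{O(a\log n)}\le e^{N/n}$. Therefore, if $K\ge2h+1$,
\[
\sum_{\cS\in\bS}n^{-|\cS|}
\le\sum_{\cS_1}\ \sum_{\cS_2\subseteq f(\cS_1)}n^{-|\cS_2|}
\le e^{N/n}(1+1/n)^{2hN}\le e^{KN/n}.
\]
Now (c) follows from $p^{|\cS|}\le(pn)^{KN/n}n^{-|\cS|}$.
\end{proof}

\section{Proofs}

\subsection{Supersaturation for trees - Theorem \ref{main}}

\begin{thmn}[\ref{main}]
Let $T$ be a tree poset, $q\ge h(T)$ an integer and $\eps>0$. There is a
$\delta>0$ such that for large $n$, each $\cF\subseteq2^{[n]}$ with
$|\cF|\ge(q-1+\eps)N$ has at least $\delta n^{x_q(T)}N$ induced copies of $T$.
\end{thmn}

\begin{proof}
Choose a $q$-ranking $r$ with $d_2+\dots+d_t=x_q(T)$, and take $\beta$ from
Lemma \ref{extend} for $\eps/2$. Call $A\in\cF$ a \textit{root} if at least
$\beta^{t-1}n^{x_q(T)}$ induced embeddings $T\to\cF$ send $v_1$ to $A$. Every
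subfamily of $\cF$ of size at least $(q-1+\eps/2)N$ contains a root: apply
Lemma \ref{extend} to it, take any $A\in\cF_{r(v_1)}$ and extend $t-1$ times.
So there are fewer than $(q-1+\eps/2)N$ non-roots, and hence at least
$\eps N/2$ roots. A copy is the image of at most $t!$ embeddings, so we can
take $\delta=\eps\beta^{t-1}/(2\cdot t!)$.
\end{proof}

\subsection{Counting and random families - Theorems \ref{count} and
\ref{random}}

In both theorems the lower bound comes from the $h-1$ middle levels. Their
union is $T$-free, has size $(h-1-o(1))N$, and w.h.p.\ has $(h-1+o(1))pN$
members in $\cP(n,p)$. For the upper bounds, fix an arbitrary $0<\eps\le1$ and
take $K$, $\bS$ and $g$ from Lemma \ref{container}.

\begin{thmn}[\ref{count}]
If $T$ is a tree poset of height $h$, then $2^{[n]}$ has $2^{(h-1+o(1))N}$
induced $T$-free subfamilies.
\end{thmn}

\begin{proof}
By (a) and (b) there are at most $|\bS|\,2^{(h-1+\eps)N}$ such families. By (c)
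with $p=1$, we have $|\bS|\le(en)^{KN/n}=2^{o(N)}$.
\end{proof}

\begin{thmn}[\ref{random}]
If $T$ is a tree poset of height $h$ and $p=\omega(1/n)$, then w.h.p.\ the
maximum size of an induced $T$-free subfamily of $\cP(n,p)$ is $(h-1+o(1))pN$.
\end{thmn}

\begin{proof}
Suppose that $\cP(n,p)$ has an induced $T$-free subfamily of size at least
$(h-1+3\eps)pN$. Since $KN/n\le\eps pN$, by (a) and (b) some $\cS\in\bS$
satisfies
\[
\cS\subseteq\cP(n,p)\qquad\text{and}\qquad
|g(\cS)\cap\cP(n,p)|\ge(h-1+2\eps)pN .
\]
For fixed $\cS$ these events are independent, because $\cS$ and $g(\cS)$ are
disjoint. The first has probability $p^{|\cS|}$. By (b) and Chernoff's
inequality, the second has probability at most $e^{-\eps^2pN/(3h)}$. By (c),
the total probability is at most
\[
(epn)^{KN/n}e^{-\eps^2pN/(3h)}
=\exp\left(pN\left(\frac{K\ln(epn)}{pn}-\frac{\eps^2}{3h}\right)\right)=o(1).
\qedhere
\]
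\end{proof}

\subsection{Generalized diamonds - Theorem \ref{diamond}}

The following bounds are essentially those of Griggs, Li and Lu \cite{GLL} in
case (i) and of Patk\'os \cite{Pat} in cases (ii) and (iii). They are quoted in
\cite{GNPV}; we include a proof.

\begin{lemma}\label{lubell}
Let $m$ and $s$ be as in Theorem \ref{diamond}, and let $\cG\subseteq2^{[k]}$
have Lubell function greater than $m$ in $2^{[k]}$. Then $k\ge m$, and $\cG$
has $s$ members other than $\emptyset$ and $[k]$. In cases (ii) and (iii) they
can be chosen from one level.
\end{lemma}

\begin{proof}
Each level contributes at most 1 to $\lambda(\cG)$, so $k\ge m$. In increasing
order, the level sizes of $2^{[k]}$ are $b_i=\binom{k}{\floor{i/2}}$ for
$0\le i\le k$, and those of $2^{[m]}$ are $b_i'=\binom{m}{\floor{i/2}}\le b_i$
for $0\le i\le m$.

(i) The $m$ smallest levels have Lubell function $m$ and consist of the sets of
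greatest weight. Hence $|\cG|>b_0+\dots+b_{m-1}\ge2^m-b_m'\ge s+1$.

(ii) If $\cG$ had at most 3 members on each level, then
\[
\lambda(\cG)\le2+3\left(\frac2k+\frac{k-3}{\binom k2}\right)
=4-\frac{2(k-3)(k-4)}{k(k-1)}\le4 .
\]

(iii) Suppose that $\cG$ has fewer than $s$ members on each level. For $i>m$,
Bernoulli's inequality gives
$b_i\ge b_m\ge(k/m)^{\floor{m/2}}b_m'\ge(k-m)s/3$. So these $k-m$ levels
contribute at most 3 in total, and
\[
\lambda(\cG)\le3+\sum_{i=0}^m\min\{1,\,c\,b_m'/b_i'\}.
\]
Fix an integer $L>4/(1-c)$. As $s\to\infty$, also $m\to\infty$, and each of the
last $L$ terms of the sum tends to $c$. Thus
$\lambda(\cG)\le m+4-L(1-c)+o(1)<m$ for large $s$, a contradiction.
\end{proof}

Like \cite{GNPV}, we classify the maximal chains by their smallest and largest
members in the family. The factor $\sqrt n$ is gained by counting the diamonds
above one set at a time.

\begin{thmn}[\ref{diamond}]
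Let $m$ and $s$ satisfy (i), (ii) or (iii). For each $\eps>0$ there is a
$\delta>0$ such that each $\cF\subseteq2^{[n]}$ with $|\cF|\ge(m+\eps)N$ has at
least $\delta n^mN$ copies of $D_s$, induced in cases (ii) and (iii).
\end{thmn}

\begin{proof}
In cases (ii) and (iii), ``copy'' will mean induced copy. Let $n$ be large. It
suffices to show that every family $\cG$ of size at least $(m+\eps/2)N$ has a
member that is the least set of $\Omega(n^m)$ copies of $D_s$. Indeed, $\cF$
then has at least $\eps N/2$ such members, as in the proof of
Theorem \ref{main}.

Replace $\cG$ by $\cG\cap\cM$, so that $X=|\cC\cap\cG|$ has mean at least
$m+\eps/3$. There is an $A\in\cG$ such that the mean of $X$ is still at least
$m+\eps/3$ given that $A$ is the smallest member of $\cC\cap\cG$. Condition on
this event; the chain above $A$ remains uniform. If we further condition on the
largest member being $B$, then the chain between $A$ and $B$ remains uniform.
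So the mean of $X$ becomes the Lubell function $\lambda_{A,B}$ of
$\cG\cap[A,B]$ in the interval $[A,B]\cong2^{B\setminus A}$. Call $B$
\textit{rich} if $\lambda_{A,B}>m$. Since $\lambda_{A,B}\le|B\setminus A|+1$,
\[
\frac\eps3\le\sum_{B\text{ rich}}(|B\setminus A|+1)\,\PP(B\in\cC\mid A\in\cC).
\]
By Lemma \ref{lubell}, every rich $B$ has $|B\setminus A|\ge m$, and $\cG$ has
a copy of $D_s$ with least set $A$ and greatest set $B$. Each term of the sum
is $O(n^{-m})$: use \eqref{hit} with $d=m$ if $|B\setminus A|=m$, and with
$d=m+1$ otherwise. So there are $\Omega(n^m)$ rich sets, as required.

For the finitely many remaining $n$, the same averaging applied to $\cF$ itself
gives a pair with $\lambda_{A,B}>m$ and thus one copy of $D_s$. This is enough
after decreasing $\delta$.
\end{proof}

\end{document}
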